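\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\dec}{\delta_{\mathrm{dec}}}
\newcommand{\Search}{\textsc{Search}}

\title{List Decoding of Tanner and Expander Amplified Codes\\ by Recentering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
We give a short proof of the theorem of Jeronimo, Srivastava and Tulsiani [FOCS 2023] that
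expander-based codes can be list decoded up to the Johnson bound $\cJ_q(\delta)$ in deterministic
polynomial time. The decoder solves a degree-two semidefinite program for a ball containing the
list. For each codeword in the ball, the solution either reveals it or has a column far from it. In
the second case, moving the center away from that column gives a smaller ball which still contains
the codeword. This replaces the Sum-of-Squares hierarchy, the covering lemmas and the correlation
rounding of the original proof. It yields the following:
\begin{itemize}
\item Tanner codes of designed distance $\delta$, on $d$-regular bipartite expanders with $n$
  vertices per side, are list decodable to radius $\cJ_q(\delta)-\eps$ in time
  $(nq^d)^{O(1/\eps^2)}$.
\item The same bound holds for Alon--Edmonds--Luby codes whose outer code has a polynomial-time
  unique decoder.
\item The locally testable codes of Dinur et al.\ are list decodable to radius
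  $\cJ_q(\delta)-\eps$ in time $(nq^{d^2})^{O(1/\eps^2)}$.
\end{itemize}

\section{Introduction}

The distance of an expander-based code is usually proved in a few lines, by applying the expander
mixing lemma to the vertices at which two codewords differ. The Johnson bound, which turns distance
into a bound on list sizes, has an equally short geometric proof. Jeronimo, Srivastava and
Tulsiani~\cite{JST23} made both arguments algorithmic, using many levels of the Sum-of-Squares (SoS)
hierarchy, and obtained the first polynomial-time algorithm for list decoding Tanner codes from
errors. We show that an algorithmic version can be nearly as short as the two combinatorial proofs.

\subsection{Tanner Codes}

A Tanner code~\cite{Tan81,SS96,Zem01} places a symbol on each edge of a $d$-regular bipartite graph,
and requires the $d$ symbols around every vertex to form a word of an inner code
$\cC_0\subseteq[q]^d$. If $\cC_0$ has distance $\delta_0$ and the graph has normalized second
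singular value at most $\lambda$, the designed distance is $\delta=\delta_0(\delta_0-\lambda)$.

\begin{theorem}[Informal version of Theorem~\ref{thm:tanner}]
Whenever $\lambda<\delta_0$, the Tanner code can be list decoded to radius $\cJ_q(\delta)-\eps$ in
deterministic time $(nq^d)^{O(1/\eps^2)}$.
\end{theorem}

This implies the main theorem of~\cite{JST23}, which assumes $\lambda\le\delta_0/3$ and has running
time $n^{q^{O(d)}/\eps^4}$. The codes of Dinur et al.~\cite{DELLM22} on square Cayley complexes are
subcodes of Tanner codes over a larger alphabet, so the same proof applies to them.

\begin{theorem}[Informal version of Theorem~\ref{thm:square}]
A code of designed distance $\delta$ on a square Cayley complex can be list decoded to radius
$\cJ_q(\delta)-\eps$ in deterministic time $(nq^{d^2})^{O(1/\eps^2)}$.
\end{theorem}

\subsection{Distance Amplified Codes}

The construction of Alon, Edmonds and Luby (AEL)~\cite{AEL95} imposes an inner code
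$\cC_0\subseteq[q_0]^d$ on the left vertices only, and asks that the left views form a word of an
outer code. The $d$ symbols at a right vertex are then sent as one symbol, from an alphabet of size
$q=q_0^d$.

\begin{theorem}[Informal version of Theorem~\ref{thm:ael}]
If the outer code is unique decodable from radius $\dec$ in polynomial time, then the AEL code can be
list decoded to radius $\cJ_q(\delta_0-\lambda\sqrt{2/\dec})-\eps$ in deterministic time
$(nq)^{O(1/\eps^2)}$.
\end{theorem}

Since $\dec\le1/2$, this radius is at least the radius $\cJ_q(\delta_0-\lambda/\dec)-\eps$
of~\cite{JST23}. In particular, the theorem applies to the near-MDS codes constructed there.

\subsection{Our techniques}

The proof in~\cite{JST23} extracts the whole list from one SoS solution, in four stages. A norm
minimization makes the solution cover the list. Random conditioning then lowers its correlations
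while keeping it near a target codeword. A distance argument for weakly correlated solutions shows
that it is in fact very near that codeword. Finally, it is rounded and given to a unique decoder, and
the random choices are derandomized.

We solve a new program at every step, and so can ask much less of each solution. Any feasible point
of a degree-two relaxation will do, and all we need from it is one fractional word that lies in the
current ball and is \emph{far} from the target. The argument consists of an inner product computation
(Lemma~\ref{lem:recenter}), one use of the mixing lemma (Lemma~\ref{lem:distance}), and an induction
(Lemma~\ref{lem:search}). For Tanner codes and square complexes, no unique decoder is needed. The only
outside facts used are the mixing lemma and the ellipsoid method.

\subsection{Related work}

The closest work is~\cite{JST23} (see also~\cite{Sri24}). It builds on SoS decoders for direct sum
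codes~\cite{AJQST20,RR23} and on correlation rounding~\cite{BRS11}. We take from it the idea that the
spectral proof of distance remains valid for positive semidefinite moment matrices. Inequalities
\eqref{eq:lower} and~\eqref{eq:upper} below are the degree-two form of its computation, and we
reprove them. Semidefinite programs were used earlier for list decoding amplified codes by Dinur et
al.~\cite{DHKNT19}.

Requiring each column of a moment matrix to satisfy a linear constraint is the lifting of Lov\'asz
and Schrijver~\cite{LS91}. Our initial center is the one in the geometric proof of the Johnson
bound~\cite{GS01}. The recentering lemma is Rankin's simplex bound~\cite{Ran55} proved one point at a
time, with an update resembling that of the perceptron. What is new here, to our knowledge, is to
drive this induction with the columns of a relaxation.

Srivastava and Tulsiani~\cite{ST25} and Jeronimo and Singh~\cite{JS25} use weak regularity to decode
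beyond the Johnson bound in randomized near-linear time. Their results need $\lambda$ to be
polynomially small in both $\eps$ and the reciprocal of the inner list size. They therefore do not
imply the theorem of~\cite{JST23}, which allows $\lambda=\delta_0/3$ for every $\eps$.

\section{Preliminaries and Notation}

We write $\Delta$ for fractional Hamming distance, and $\cL(g,\rho)$ for the set of codewords within
distance $\rho$ of $g$. With $\alpha=1-1/q$, the Johnson bound is
$\cJ_q(\delta)=\alpha(1-\sqrt{1-\delta/\alpha})$. Whenever it appears we assume $0<\delta\le\alpha$
and $0<\eps\le\cJ_q(\delta)$. We treat $\delta$ and $\eps$ as fixed rationals; by continuity,
halving $\eps$ leaves room to round $\delta$ down.

A \emph{fractional word} is an array $y\in\R^{[m]\times[q]}$ whose rows are probability vectors. A
word in $[q]^m$ is identified with the fractional word whose rows are point masses. We use the inner
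product $\ip{x}{y}=\E_{i\in[m]}\sum_{\sigma\in[q]}x(i,\sigma)y(i,\sigma)$. Thus $\norm{y}\le1$ for
fractional words, with equality for words. For a word $h$ we set $\Delta(y,h)=1-\ip{y}{h}$, which
extends Hamming distance.

\subsection{Expander graphs}

Throughout, $G=(L,R,E)$ is an \emph{$(n,d,\lambda)$-expander}: a $d$-regular bipartite graph with
$|L|=|R|=n$, whose biadjacency matrix has second singular value at most $\lambda d$, where
$\lambda\le1$. We write $N(v)$ for the set of edges at $v$. An average over $\ell\sim r$ is over a
uniform edge, and an average over $\ell,r$ is over independent uniform $\ell\in L$ and $r\in R$.

\begin{fact}[Expander mixing lemma, see~\cite{HLW06}]
For every $f:L\cup R\to\R$,
\[
\E_{\ell\sim r}f(\ell)f(r)\;\le\;\E_{\ell,r}f(\ell)f(r)
+\lambda\Big(\E_\ell f(\ell)^2\cdot\E_r f(r)^2\Big)^{1/2}.
\]
\end{fact}

\subsection{Graph based codes}

Give each vertex $v$ a local code $\cC_v\subseteq\Sigma^{N(v)}$, and let $K=\max_v|\cC_v|$. A
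\emph{labeling} is an $h\in\Sigma^E$ whose view $h_v=h|_{N(v)}$ lies in $\cC_v$ for every $v$. Each
right view is written as a block of $m/n$ symbols from $[q]$, and we identify $h$ with the resulting
word in $[q]^m$. Let $\delta_R\in(0,1]$ be a lower bound on the distance between the blocks of two
distinct members of any $\cC_r$.
\begin{itemize}
\item For a \emph{Tanner code}, $\Sigma=[q]$, every $\cC_v$ is $\cC_0$, and the codewords are all the
  labelings. Here $m=nd$ and $\delta_R=\delta_0$.
\item For an \emph{AEL code}, $\Sigma=[q_0]$, $\cC_\ell=\cC_0$ and $\cC_r=\Sigma^{N(r)}$. The
  codewords are the labelings with $(h_\ell)_{\ell\in L}$ in the outer code
  $\cC_1\subseteq\cC_0^L$. Here $q=q_0^d$, $m=n$ and $\delta_R=1$.
\end{itemize}
A tuple $y=(y_r)_{r\in R}$, with $y_r$ a distribution on $\cC_r$, defines a fractional word by taking
the marginal of each symbol. We call this fractional word $y$ as well. Writing
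$\Delta^R(y,h)=\E_r[1-y_r(h_r)]$, we have
\begin{equation}\label{eq:blocks}
\Delta(y,h)\;\ge\;\delta_R\cdot\Delta^R(y,h).
\end{equation}
For $p\in\Sigma^E$, let $\Delta^L(p,h)$ be the fraction of $\ell\in L$ with $p_\ell\ne h_\ell$.

\subsection{Semidefinite relaxations for codes}

\begin{definition}
A \emph{pseudocodeword} is a symmetric matrix $M$, indexed by the pairs $(v,c)$ with $v\in L\cup R$
and $c\in\cC_v$, whose blocks $M_{vw}$ satisfy the following.
\begin{enumerate}
\item[(i)] $M_{vw}$ is a probability distribution on $\cC_v\times\cC_w$, and its first marginal
  $\mu_v$ does not depend on $w$.
\item[(ii)] $M_{vw}(c,c')=0$ if $c$ and $c'$ disagree on an edge of $N(v)\cap N(w)$. In particular,
  $M_{vv}$ is diagonal.
\item[(iii)] $M\succeq0$.
\end{enumerate}
The \emph{columns} of $M$ are the tuples $y^{\ell,c}=(M_{\ell r}(c,\cdot)/\mu_\ell(c))_{r\in R}$, for
$\ell\in L$ and $\mu_\ell(c)>0$. The \emph{plurality word} of $M$ is the $p\in\Sigma^E$ in which each
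$p_\ell$ is a most likely value under $\mu_\ell$.
\end{definition}

If $x$ is the indicator vector of the pairs $(v,h_v)$ for a labeling $h$, then $xx^{\mathsf T}$ is a
pseudocodeword, and all its columns equal $h$. A linear inequality on $y^{\ell,c}$ becomes linear in
$M$ after multiplication by $\mu_\ell(c)$, and then holds trivially when $\mu_\ell(c)=0$. So finding
a pseudocodeword with all its columns in a given halfspace is a semidefinite program of dimension at
most $2nK$.

\section{Proof Overview}

Words at Hamming distance $\delta$ are at squared Euclidean distance $2\delta$. A regular simplex
with $k$ such vertices has squared circumradius $\delta(1-1/k)$, and the Hamming ball of radius
$\cJ_q(\delta)-\eps$ fits in a Euclidean ball of this size for some $k=O(1/\eps^2)$.

Suppose we seek a codeword $h$ in such a ball, with center $u$, and are handed a different codeword
$y$ in it. If $u$ were the centroid of a simplex with $y$ as a vertex, the other $k-1$ vertices would
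have centroid $(ku-y)/(k-1)$. We show that, in general, the ball with this center and parameter $k-1$
contains $h$. When $k$ reaches $1$, the ball is the single point $h$.

This step does not need $y$ to be a codeword. It is enough that $y$ is a fractional word in the ball
with $\Delta(y,h)\ge\delta$. The usual proof of distance shows that a pseudocodeword has a column
this far from $h$, unless it already reveals $h$. We do not know which column it is, so we try them
all.

\section{Recentering Lemma and Johnson Bounds}

Fix $\delta_*=\delta-\eps^2/2>0$ and $k_0=\lceil2/\eps^2\rceil$. The gap between $\delta_*$ and
$\delta$ will pay for numerical error. For $u\in\R^{[m]\times[q]}$ and an integer $k\ge1$, let
$\beta_k=\delta_*(1-1/k)$ and
\[
\cB_k(u)=\big\{\text{fractional words } y \;:\; 1-2\ip{y}{u}+\norm{u}^2\le\beta_k\big\}.
\]
The defining inequality is linear in $y$. It implies $\norm{y-u}^2\le\beta_k$, and is equivalent to
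this when $y$ is a word.

\begin{lemma}[Initial ball]\label{lem:start}
Let $g\in[q]^m$ and $0\le\rho\le\cJ_q(\delta)-\eps$. Put $\theta=1-\rho/\alpha$ and
$u_0=\theta g+(1-\theta)z$, where all entries of $z$ equal $1/q$. Then every word $h$ with
$\Delta(g,h)\le\rho$ lies in $\cB_{k_0}(u_0)$.
\end{lemma}

\begin{proof}
We have $\norm{g-z}^2=\norm{h-z}^2=\alpha$ and $\ip{g-z}{h-z}=\alpha-\Delta(g,h)\ge\alpha\theta$.
Also $\theta\ge\sqrt{1-\delta/\alpha}+\eps/\alpha$. Hence
\[
\norm{h-u_0}^2=\norm{(h-z)-\theta(g-z)}^2\;\le\;\alpha(1-\theta^2)\;\le\;\delta-\eps^2
\;\le\;\delta_*-1/k_0\;\le\;\beta_{k_0}.\qedhere
\]
\end{proof}

\begin{lemma}[Recentering]\label{lem:recenter}
Let $k\ge2$, and let $\cB_k(u)$ contain a word $h$ and a fractional word $y$ with
$\Delta(y,h)\ge\delta_*$. Then $h\in\cB_{k-1}(u')$, where $u'=(ku-y)/(k-1)$.
\end{lemma}

\begin{proof}
Averaging the defining inequalities for $y$ and $h$ gives $1-\ip{y+h}{u}+\norm{u}^2\le\beta_k$. Since
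$\ip{y}{h}\le1-\delta_*$, we get $\ip{y-u}{h-u}\le\beta_k-\delta_*=-\delta_*/k$. Now
$h-u'=(h-u)+(y-u)/(k-1)$, so
\[
\norm{h-u'}^2\;\le\;\beta_k-\frac{2\delta_*}{k(k-1)}+\frac{\beta_k}{(k-1)^2}
\;=\;\beta_k-\frac{\delta_*}{k(k-1)}\;=\;\beta_{k-1}.\qedhere
\]
\end{proof}

Taking $y$ to be a codeword shows, by induction, that $\cB_k(u)$ contains at most $k$ words of any
code of distance $\delta$. This is the Johnson bound, with list size $k_0$.

\section{Semidefinite Proofs of Distance}

\begin{lemma}[A far column]\label{lem:distance}
Suppose the left local codes have distance at least $\delta_0$. Let $M$ be a pseudocodeword with
plurality word $p$, and let $h$ be a labeling with $\zeta=\Delta^L(p,h)>0$. Let $D$ be the maximum of
$\Delta^R(y,h)$ over the columns $y$ of $M$.
\begin{enumerate}
\item[(a)] We have $D\ge\delta_0-\lambda\sqrt{2/\zeta}$.
\item[(b)] If the right local codes also have distance at least $\delta_0$, then
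  $D\ge\delta_0-\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P(v,w)$ be the probability, for $(c,c')$ drawn from $M_{vw}$, that $c\ne h_v$ and $c'\ne h_w$.
Then $P=S^{\mathsf T}MS\succeq0$, where $Se_v$ is the indicator vector of $\{(v,c):c\ne h_v\}$. By
(ii), $P(v,v)=1-\mu_v(h_v)$. Put $s_L=\E_\ell P(\ell,\ell)$ and $s_R=\E_rP(r,r)$. If
$p_\ell\ne h_\ell$ then $\mu_\ell(h_\ell)\le1/2$, so $s_L\ge\zeta/2$.

For an edge $e=(\ell,r)$, draw $(c,c')$ from $M_{\ell r}$. By (ii) we have $c_e=c'_e$; let $x_e$ be
the probability that this symbol differs from $h_e$. Averaging $x_e$ over the edges at a vertex $v$
gives $\E_{c\sim\mu_v}\Delta(c,h_v)$, which is at least $\delta_0P(v,v)$ if $\cC_v$ has distance at
least $\delta_0$. Therefore
\begin{equation}\label{eq:lower}
\E_e x_e\ge\delta_0s_L,\qquad\text{and in case (b) also}\qquad\E_e x_e\ge\delta_0s_R.
\end{equation}
A wrong symbol on $e$ makes both views wrong, so $x_e\le P(\ell,r)$. Write
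$P=\sum_jf_jf_j^{\mathsf T}$, apply the mixing lemma to each $f_j$, and sum using Cauchy--Schwarz.
This gives
\begin{equation}\label{eq:upper}
\E_e x_e\;\le\;\E_{\ell\sim r}P(\ell,r)\;\le\;\E_{\ell,r}P(\ell,r)+\lambda\sqrt{s_Ls_R}.
\end{equation}
The first term on the right is a weighted sum over columns:
\[
\E_{\ell,r}P(\ell,r)=\E_\ell\sum_{c\ne h_\ell}\mu_\ell(c)\,\Delta^R(y^{\ell,c},h)\;\le\;s_LD.
\]
For (a), use $s_R\le1$ to get $\delta_0s_L\le s_LD+\lambda\sqrt{s_L}$, and divide by
$s_L\ge\zeta/2$. For (b), let $s=\max(s_L,s_R)$ to get $\delta_0s\le sD+\lambda s$, and divide by
$s$.
\end{proof}

\section{List Decoding up to Johnson Bound}

All our decoders use the following procedure. We first describe it with exact solutions of the
semidefinite program, and remove this assumption in Section~\ref{sec:precision}.

\begin{center}
\fbox{\begin{minipage}{0.92\linewidth}
$\Search(u,k)$:
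\begin{enumerate}
\item Find a pseudocodeword $M$ with all its columns in $\cB_k(u)$. If there is none, return.
\item Record the plurality word of $M$.
\item If $k>1$, call $\Search\big((ku-y)/(k-1),\,k-1\big)$ for every column $y$ of $M$.
\end{enumerate}
\end{minipage}}
\end{center}

Given $g$, let $\rho$ be the largest multiple of $1/m$ not exceeding $\cJ_q(\delta)-\eps$, and run
$\Search(u_0,k_0)$ with $u_0$ as in Lemma~\ref{lem:start}. A pseudocodeword has at most $nK$ columns,
so there are at most $(2nK)^{k_0}$ calls in total.

\begin{lemma}\label{lem:search}
Fix a labeling $h$ and $\zeta_0>0$. Suppose that every pseudocodeword whose plurality word has
$\Delta^L(p,h)\ge\zeta_0$ has a column $y$ with $\Delta(y,h)\ge\delta_*$. If $h\in\cB_k(u)$, then
$\Search(u,k)$ records some $p$ with $\Delta^L(p,h)<\zeta_0$.
\end{lemma}

\begin{proof}
Induct on $k$. The program in Step~1 is feasible because $h\in\cB_k(u)$. If the word recorded in
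Step~2 is not as required, some column $y\in\cB_k(u)$ has $\Delta(y,h)\ge\delta_*$. Then $k>1$, since
$y\ne h$ and $\cB_1(u)\subseteq\{u\}$. By Lemma~\ref{lem:recenter}, the ball of the recursive call
for $y$ contains $h$.
\end{proof}

\subsection{Tanner code}

\begin{theorem}[List decoding Tanner codes]\label{thm:tanner}
Consider the Tanner code given by an $(n,d,\lambda)$-expander and an inner code
$\cC_0\subseteq[q]^d$ of distance $\delta_0>\lambda$, and let $\delta=\delta_0(\delta_0-\lambda)$.
Given $g\in[q]^E$, the list $\cL(g,\cJ_q(\delta)-\eps)$ can be computed deterministically in time
$(nq^d)^{O(1/\eps^2)}$.
\end{theorem}

\begin{proof}
Run the search, and output the recorded words that are codewords within distance $\rho$ of $g$. Let
$h$ be in the list, so that $h\in\cB_{k_0}(u_0)$ by Lemma~\ref{lem:start}. By
Lemma~\ref{lem:distance}(b) and~\eqref{eq:blocks}, every pseudocodeword with $p\ne h$ has a column
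with $\Delta(y,h)\ge\delta_0(\delta_0-\lambda)=\delta$. Lemma~\ref{lem:search} with $\zeta_0=1/n$
shows that $h$ itself is recorded. The running time follows from $K\le q^d$.
\end{proof}

\subsection{AEL code}

\begin{theorem}[List decoding AEL codes]\label{thm:ael}
Consider the AEL code given by an $(n,d,\lambda)$-expander, an inner code $\cC_0\subseteq[q_0]^d$ of
distance $\delta_0$, and an outer code $\cC_1$. Suppose $\cC_1$ has a deterministic decoder which
runs in time $T$, returns a codeword or fails, and corrects any fraction of errors below $\dec$. Let
$q=q_0^d$ and $\delta\le\delta_0-\lambda\sqrt{2/\dec}$. Given $g\in[q]^R$, the list
$\cL(g,\cJ_q(\delta)-\eps)$ can be computed deterministically in time $(nq)^{O(1/\eps^2)}\cdot T$.
\end{theorem}

\begin{proof}
Run the search, apply the outer decoder to $(p_\ell)_{\ell\in L}$ for each recorded $p$, and output
the resulting AEL codewords that are within distance $\rho$ of $g$. Let $h$ be in the list. By
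Lemma~\ref{lem:distance}(a) and~\eqref{eq:blocks}, every pseudocodeword with $\Delta^L(p,h)\ge\dec$
has a column with $\Delta(y,h)\ge\delta$. By Lemmas~\ref{lem:start} and~\ref{lem:search}, some
recorded $p$ has $\Delta^L(p,h)<\dec$, and from it the outer decoder recovers $h$. The running time
follows from $K\le q$.
\end{proof}

\subsection{Decoding from approximate solutions}\label{sec:precision}

The proofs above find columns at distance $\delta$ from $h$, while Lemma~\ref{lem:search} needs only
$\delta_*=\delta-\eps^2/2$. We spend this slack to make each call run in polynomial time in the bit
model. We use the following standard consequence of the ellipsoid method, obtained by approximately
maximizing the least eigenvalue, a concave function, over a polytope.

\begin{fact}[{\cite[Chapters 4 and 6]{GLS88}}]
Given rational linear constraints defining a bounded polytope $Q$ of symmetric matrices, and a
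rational $\tau>0$, one can in deterministic polynomial time either find a rational $M\in Q$ with
$M+\tau I\succeq0$, or correctly report that $Q$ contains no positive semidefinite matrix.
\end{fact}

Use this in Step~1 with $\tau=\eps^4/(192n^2K)$, so that all linear constraints hold exactly. In
Lemma~\ref{lem:distance}, the matrix $S^{\mathsf T}S$ is diagonal with entries at most $K$, so we now
have $P+K\tau I\succeq0$. Applying the mixing lemma to this matrix replaces $\sqrt{s_Ls_R}$
in~\eqref{eq:upper} by
\[
\sqrt{(s_L+K\tau)(s_R+K\tau)}\;\le\;\sqrt{s_Ls_R}+\sqrt{3K\tau}.
\]
The proof ends by dividing by a number that is at least $\zeta/2\ge1/(2n)$. So both bounds on $D$
drop by at most $2n\sqrt{3K\tau}=\eps^2/4$, and the far column has $\Delta(y,h)\ge\delta-\eps^2/4$.

To keep the numbers short, round each column $y$ before using it in Step~3. Let
$t=\lceil4q/\eps^2\rceil$. In each row $i$, round the entries down to multiples of $1/t$, and give
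the removed mass to a symbol $\sigma$ maximizing $u(i,\sigma)$. This does not decrease $\ip{y}{u}$,
so $y$ stays in $\cB_k(u)$. It lowers $\Delta(y,h)$ by at most $q/t\le\eps^2/4$, so the far column
still has $\Delta(y,h)\ge\delta_*$, and the proof of Lemma~\ref{lem:search} is unchanged. In every
call, $ku$ equals $k_0u_0$ minus a sum of $k_0-k$ rounded columns. Each call therefore takes time
polynomial in $n$, $m$, $q$, $K$ and $1/\eps$.

\section{List Decoding Codes on Square Cayley Complex}

As in~\cite{JST23}, we use the quadripartite form of the construction in~\cite{DELLM22}. Let $H$ be a
group of order $n$, and let $A,B\subseteq H$ be symmetric sets of size $d$. Suppose the two bipartite
graphs with edges $(x,xa)$, $a\in A$, and $(x,bx)$, $b\in B$, are $(n,d,\lambda)$-expanders. The
coordinates of the code are the \emph{squares} $(x,a,b)\in H\times A\times B$. Such a square has
corners $x$, $xa$, $bxa$ and $bx$, one in each of four copies of $H$.

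The $d^2$ squares at any corner form an array, with one row for each $a$ and one column for each $b$.
Let $\cC_A,\cC_B\subseteq[q]^d$ have distances $\delta_A,\delta_B$. A word belongs to $\cC^{SCC}$ if
its array at every corner lies in $\cC_A\otimes\cC_B$, that is, has its columns in $\cC_A$ and its
rows in $\cC_B$.

\begin{theorem}\label{thm:square}
Let $\delta=\delta_A\delta_B(\max(\delta_A,\delta_B)-\lambda)>0$. Given a received word $g$, the list
$\cL(g,\cJ_q(\delta)-\eps)$ for $\cC^{SCC}$ can be computed deterministically in time
$(nq^{d^2})^{O(1/\eps^2)}$.
\end{theorem}

\begin{proof}
By symmetry assume $\delta_A\ge\delta_B$. Let $L$ and $R$ be the first two copies of $H$, with an
edge $(x,a)$ joining $x$ to $xa$. Take $\Sigma=[q]^B$, and place the row $(h(x,a,b))_{b\in B}$ on this
edge. The symbols around a vertex $v$ are the rows of its array, so we let $\cC_v$ be
$\cC_A\otimes\cC_B$, read row by row. Every codeword is then a labeling, and the right arrays
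partition the squares.

Two distinct arrays in $\cC_A\otimes\cC_B$ differ in some column, and hence in at least $\delta_Ad$
rows. In each such row they differ in at least $\delta_Bd$ entries. So we may take
$\delta_0=\delta_A$ and $\delta_R=\delta_A\delta_B$. By Lemma~\ref{lem:distance}(b)
and~\eqref{eq:blocks}, every pseudocodeword with $p\ne h$ has a column with
$\Delta(y,h)\ge\delta_A\delta_B(\delta_A-\lambda)=\delta$. The proof of Theorem~\ref{thm:tanner} now
applies with $K\le q^{d^2}$. The other two copies of $H$ are used only when checking that a recorded
word is a codeword.
\end{proof}

\end{document}
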